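\documentclass[12pt]{article}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={3.2cm,3.2cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist,cite}
\usepackage[bf,compact,small]{titlesec}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Isolated counterexamples to the B-spline conjecture\\ for Gabor frames}
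\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known counterexamples to the frame set conjecture for the B-splines $B_n$ lie on arcs of hyperbolas $ab=p/q$ with rational end points. This has suggested that the frame set is governed by arithmetic rules, as it is for $B_1$. We prove that the frame set of the hat function $B_2$ is of a different nature. Its complement has infinitely many \emph{isolated} points on each of infinitely many hyperbolas. Modulo one, their modulation parameters are dense in an interval, and they are algebraic numbers of unbounded degree. Consequently the frame set cannot be described by rational polynomial inequalities of bounded degree, not even piecewise along the single hyperbola $ab=4/5$. We also find new counterexamples on this hyperbola for every order $n\ge2$.
\end{abstract}

\section{Introduction}

For $g\in L^2(\R)$ and $a,b>0$, let $\cG(g,a,b)=\{\e^{2\pi ibl\,\cdot}g(\cdot-aj)\}_{j,l\in\Z}$. The \emph{frame set} $\cF(g)$ consists of the pairs $(a,b)\in\R^2_+$ for which this Gabor system is a frame for $L^2(\R)$. We call the remaining pairs \emph{obstructions}. Our subject is the frame set of the B-splines
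\[
B_1=\chi_{[-1/2,1/2]},\qquad B_{n+1}=B_n\ast B_1,\quad n\in\N.
\]
The set $\cF(B_1)$ was determined by Dai and Sun \cite{DS}, following work of Janssen \cite{Ja}. Their answer is intricate, but it is arithmetic. For instance, along a hyperbola $ab=p/q$ the frame property can change only where $qb$ is an integer.

Christensen \cite{Ch} asked for a description of $\cF(B_n)$ when $n\ge2$. Gr\"ochenig \cite{Gr1} conjectured that the only obstructions are $ab\ge1$, $a\ge n$ and $b=2,3,\dots$. The conjecture holds in several regions, see, e.g., \cite{CKK,AFKO}, but Lemvig and Nielsen \cite{LN} disproved it. They showed that the points of the hyperbola $ab=p/q<1$ with $|b-M|\le\frac1{nq}$, $M=2,3,\dots$, are obstructions. Gr\"ochenig \cite{Gr2} derived further obstructions from the partition of unity property, and Lemvig \cite{Le} showed that each of these also lies on a \emph{slit}, that is, a hyperbolic arc of obstructions. More slits for $B_2$ are due to Ghosh and Selvan \cite{GS}. Most recently, Stangl and Frederick \cite{SF} and Hasannasab and Lemvig \cite{HL} proved that for $B_2$ there are no obstructions with $ab=1/q$, $q\ge2$, and $b\ge\frac32$ other than those of \cite{LN}. All these slits have rational end points given by explicit formulas, and the resemblance to $\cF(B_1)$ has been stressed repeatedly \cite{LN,Gr2,Le}. It is therefore natural to hope for a complete list of slits, or at least for a classification in the style of Dai and Sun.

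We show that for $B_2$ neither exists. Let $p\in\{4,7,10,\dots\}$ and $q=p+1$, and consider the arcs
\begin{equation}\label{eq:arcs}
ab=\frac pq,\qquad b=pm+1+\frac tq,\qquad \frac12<t<1,\qquad m\in\N.
\end{equation}
Each arc starts at the end of a slit from \cite{LN} and stays outside the part of Janssen's tie that contains the slits from \cite{Le}. Our main result, Theorem~\ref{thm:main}, says that each arc contains only finitely many obstructions, and that these are isolated points of $\R^2_+\setminus\cF(B_2)$. Their number, however, grows at least linearly with $m$, their parameters $t$ become dense in an interval, and their degrees over $\Q$ are unbounded. One of them is
\[
ab=\frac45,\qquad b=\frac{67-\sqrt{241}}{10}.
\]
In Corollary~\ref{cor:wild} we conclude that $\cF(B_2)$ has no piecewise description by rational polynomial inequalities of bounded degree.

Section~\ref{sec:near} gives a criterion for all nearby points off a rational hyperbola to lie in the frame set. Section~\ref{sec:counter} contains the proof of the main result, which has two further parts. To exclude slits, we continue a hypothetical slit to a compact Riemann surface and reach a contradiction at a pole. To produce obstructions, we note that $m$ enters the Zibulski--Zeevi matrix only through a power $z=\zeta^m$ of the frequency variable $\zeta$. We treat $z$ as a free variable, find a curve of solutions with the Borsuk--Ulam theorem, and intersect this curve with $z=\zeta^m$. The section closes with counterexamples for every order $n\ge2$ away from all the slits above. For $n\ge3$ we do not prove that these are isolated, and we state this as a conjecture.

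Several ideas come from earlier work. The splitting of the Zibulski--Zeevi matrix by parity at $ab=p/(p+1)$ goes back to Lyubarskii and Nes \cite{LyN} for odd windows, and it is implicit in the example $ab=5/6$ of \cite{LN}. Point obstructions for Hermite functions were obtained from symmetry and continuity arguments in \cite{Le0,HLV}. Belov and Kulikov \cite{BK} combined the band structure that comes from compact support with analytic continuation in the translation variable. Our height estimate is an elementary case of the bounded height principle of \cite{BMZ}.

\section{Frames near a rational hyperbola}\label{sec:near}

Let $ab=p/q$ with $\gcd(p,q)=1$. We say that a sequence $c=(c_k)_{k\in\Z}$ has \emph{multiplier} $\zeta\ne0$ if $c_{k+p}=\zeta c_k$ for all $k$. For arbitrary $a,b>0$ and $x\in\R$, put $\alpha=ab$ and
\[
G(\alpha,b,x)=\Bigl[B_2\Bigl(\frac{x+\alpha j-k}{b}\Bigr)\Bigr]_{j,k\in\Z}.
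\]
Every row has finitely many nonzero entries, so this matrix acts on all sequences. The next proof is a weak limit argument in the manner of Beurling, compare \cite{GRS}.

\begin{prop}\label{prop:near}
Let $ab=p/q<1<b$. Suppose that $(a,b)$ is a limit of obstructions for $B_2$ that do not lie on the hyperbola $ab=p/q$. Then, for every $x\in\R$, the equation $G(ab,b,x)c=0$ has a nonzero solution with some multiplier $\zeta\in\C\setminus\{0\}$.
\end{prop}

\begin{proof}
Let $0<\alpha<1<b$ and fix an integer $N>2b$. For each $k$ there is a $j$ with $x+\alpha j-k\in(-b,-b+1)$. The last nonzero entry of row $j$ is then in column $k$, and its other nonzero entries are in the $N$ preceding columns. In the same way, every column contains the first nonzero entry of some row. Thus a solution of $Gc=0$ is determined by $c_1,\dots,c_N$. The choice of rows is stable under small changes of the parameters, which gives the following compactness principle. If $(\alpha_i,b_i,x_i)\to(\alpha,b,x)$, if $\sum_{k=1}^N|c^i_k|^2=1$, and if $G(\alpha_i,b_i,x_i)c^i\to0$ entrywise, then a subsequence of $c^i$ converges entrywise to a nonzero solution of $G(\alpha,b,x)c=0$.

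We first apply this to a fixed obstruction with $\alpha<1<b$. By Parseval's identity, see \cite{RS},
\[
\sum_{h\in\cG(B_2,a,b)}|\langle f,h\rangle|^2=b^{-2}\int_0^1\bigl\|G(\alpha,b,x)\bigl(f(\tfrac{k-x}b)\bigr)_{k}\bigr\|_{\ell^2}^2\,dx .
\]
Only the lower frame bound can fail. Hence there are $x_i\in\R$ and unit vectors $c^i\in\ell^2$ such that $w^i=G(\alpha,b,x_i)c^i\to0$ in $\ell^2$. Summation over $r\in\Z$ shows that for some $r$ we have
\[
\sum_j2^{-|x_i+\alpha j-r|}|w^i_j|^2\le3\|w^i\|^2\sum_{k=r+1}^{r+N}|c^i_k|^2
\]
with the last sum nonzero. We shift $k$ by $r$, shift $j$ so that $x_i\in[0,1]$, and renormalize. The compactness principle then gives an $x$ for which $G(\alpha,b,x)$ has a nontrivial kernel. The set of such $x$ is invariant under $\Z+\alpha\Z$.

Now let the obstructions $(a_i,b_i)$ tend to $(a,b)$, with $\alpha_i=a_ib_i\neq p/q$. The gaps of $\Z+\alpha_i\Z$ tend to zero. Every $x\in\R$ is therefore a limit of points $x_i$ for which $G(\alpha_i,b_i,x_i)$ has a nontrivial kernel, and so $G(p/q,b,x)$ has one too. This kernel is finite dimensional and invariant under the shift by $p$, so it contains an eigenvector of that shift.
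\end{proof}

\section{The counterexamples}\label{sec:counter}

\subsection{Preliminaries}

For $n\ge2$ the $p\times q$ Zibulski--Zeevi matrix of $B_n$ is continuous, so the frame property fails exactly when its rank is less than $p$ at some point \cite{ZZ}; see also \cite[Section~3.1]{LN}. Written in terms of a null vector, the criterion is as follows.

\begin{thm}[Zibulski--Zeevi]\label{thm:ZZ}
Let $n\ge2$, let $ab=p/q$ with $\gcd(p,q)=1$, and put $\beta=qb$. Then $\cG(B_n,a,b)$ is not a frame if and only if there are $x\in\R$ and a nonzero sequence $c$ with a multiplier $\zeta$ of modulus one such that
\begin{equation}\label{eq:ZZ}
\sum_{i\in\Z}c_i\,B_n\Bigl(\frac{y-qi}{\beta}\Bigr)=0\qquad\text{for all }y\in x+p\Z .
\end{equation}
\end{thm}

Since $p\Z+q\Z=\Z$ and $B_n$ is even, it suffices to consider $0\le x\le\frac12$.

Until Section~\ref{sec:higher} we let $n=2$, $p\ge4$ and $q=p+1$, and we take $(a,b)$ as in \eqref{eq:arcs}. Thus $\beta=qM+t$ with $M=pm+1\ge q$. We abbreviate
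\[
X=x+t-1,\qquad Y=t-x,
\]
and note that $|X|<\frac12$ and $0<Y<1$. Given $c$, choose sequences $v$ and $S$ with
\[
v_k-v_{k-1}=c_k,\qquad S_{k+1}-S_k=qv_k,
\]
and let $S(y)$ be the piecewise linear function with knots in $q\Z$ and $S(qk)=S_k$. Then
\[
\sum_ic_i\,(\beta-|y-qi|)_+=S(y+\beta)-2S(y)+S(y-\beta).
\]
One period of $x+p\Z$ consists of the points $qk+r_k$, where $r_k=x+p-k$ and $0\le k\le p$. For a sequence with a multiplier, \eqref{eq:ZZ} is therefore equivalent to
\begin{multline}\label{eq:rows}
S_{k+M}+(r_k+t)v_{k+M}-2(S_k+r_kv_k)+S_{k-M}+(r_k-t)v_{k-M}\\
+\delta_{k,0}\,\eps Xc_{M+1}+\delta_{k,p}\,Yc_{p-M}=0,\qquad 0\le k\le p,
\end{multline}
where $\eps=0$ if $X\le0$ and $\eps=1$ if $X>0$. The last two terms account for the cases $r_0+t>q$ and $r_p-t<0$, in which a knot is crossed. The left hand side depends only on $c$. We refer to these equations and their translates by multiples of $p$ as the \emph{rows}.

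For fixed $\eps$ and $m$, the rows form a linear system for $c_0,\dots,c_{p-1}$ whose coefficients are integer polynomials in $x,t,\zeta,\zeta^{-1}$. The system thus makes sense for complex $x$, $t$ and $\zeta$. We will repeatedly use the following observation. Suppose that such a system has a nonzero solution at every point of an analytic arc whose coordinates are algebraic functions of one parameter. These coordinates extend to meromorphic functions on a compact connected Riemann surface. The maximal minors of the system vanish identically on the surface, so there is a nonzero meromorphic solution. We write $\ord$ for the order of vanishing at a point of the surface. The arcs will come from semialgebraic choice and the curve selection lemma, for which we refer to \cite{BCR}.

\subsection{A first integral and the absence of slits}

We begin by excluding the multiplier $1$.

\begin{lem}\label{lem:one}
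For $0\le x\le\frac12<t<1$, equation \eqref{eq:ZZ} has no nonzero $p$-periodic solution.
\end{lem}

\begin{proof}
Let $c$ be such a solution and $\Sigma=c_1+\dots+c_p$. The function $S(y+pqm)-S(y)$ is affine with slope $m\Sigma$. Hence
\[
\sum_ic_i\,(q+t-|y-qi|)_+=-m(pqm+2q+2t)\Sigma=:(q+2t)\kappa
\]
for $y\in x+p\Z$. In terms of $e_i=c_i-\kappa$, this says that
\begin{align*}
(Y+k+1)e_k+(X+q-k)e_{k+1}&=0,\qquad 1\le k\le p-1,\\
(Y+1)e_0+(X+q)e_1+X_+e_2&=-X_+\kappa,\\
Ye_{-1}+(Y+q)e_0+(X+1)e_1&=-Y\kappa .
\end{align*}
The ratios $(Y+k+1)/(X+q-k)$ increase with $k$, so $\max_k|e_k|$ is attained at $e_1$ or at $e_p=e_0$. Since $q\ge5$, the last two equations give $\max_k|e_k|\le|\kappa|/2$. If $\kappa=0$, then $c=0$. Otherwise $\re(\Sigma/\kappa)>0$, which contradicts the definition of $\kappa$.
\end{proof}

Next we control the multiplier of a meromorphic solution. At a point where $x$ or $t$ has a pole, let $\omega$ be one of these two functions with a pole of highest order, and put
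\begin{equation}\label{eq:PQ}
P=\lim X/\omega,\qquad Q=-\lim Y/\omega .
\end{equation}
Then $(P,Q)\ne(0,0)$.

\begin{lem}\label{lem:poles}
Fix $\eps\in\{0,1\}$. Let $x,t,\zeta$ be meromorphic near a point, and let $c$ be a nonzero meromorphic solution of \eqref{eq:rows} with multiplier $\zeta$.
\begin{enumerate}[(i)]
\item If $x$ and $t$ are holomorphic at the point, then $\zeta$ has no pole there.
\item If $x$ or $t$ has a pole, then $\zeta$ has no pole if $P\neq0$, and no zero if $Q\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write the rows in terms of $c$. The last $M$ coefficients of the row that belongs to the sample $y$ are $y+\beta-qi$, where $i$ is the column. The very last coefficients of the $q$ rows \eqref{eq:rows} are $X+q-k$, except that $X+q$ is replaced by $X$ when $\eps=1$. They differ by nonzero constants. Every column is the last column of some row, and exactly one column modulo $p$ is the last column of two rows.

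Suppose that $\zeta$ has a pole. Then $\ord c_i\to+\infty$ as $i\to-\infty$. So there is a \emph{record}, by which we mean an index $i$ with $\ord c_i<\ord c_{i'}$ for all $i'<i$.

(i): If a row ends at a record, its last coefficient vanishes at the point. This can happen for only one row in each period. Shift the indices so that $0$ is a record. Then $1,\dots,p-1$ are not records, and one of them, say $L$, is the last column of two rows. We divide $c$ by $c_0$ and evaluate at the point. This gives $c_i=0$ for $i<0$, $c_0=1$, and finite values $c_1,\dots,c_{p-1}$. Choose $S_i=v_i=0$ for $i<0$, so that $S_1=q$. Since $M\ge q$, the $L+1$ rows after the one that ends at $0$ read
\[
S_l-lv_l=0\quad(1\le l\le L),\qquad S_L+(p-L)v_L=0 .
\]
By induction, the first $L$ equations show that $S_l$ and $v_l$ are positive. This contradicts the last equation.

(ii): If $P\neq0$, the last coefficient of each row has a pole of the highest order that occurs in the row. So there are no records, and $\zeta$ has no pole. The first coefficient of each row is $Y$ plus a constant, and every column is the first column of some row. The second claim thus follows by reversing the direction.
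\end{proof}

Suppose now that $\zeta\neq1$. We can then choose $v$ and $S$, in a unique way, so that they also have multiplier $\zeta$. Put
\[
z=\zeta^m,\quad \chi=\zeta z^p,\qquad \sigma_k=z^kS_k,\quad u_k=z^kv_k,\quad \gamma_k=u_k-zu_{k-1},\quad d_k=u_{k+1}-u_k .
\]
These four sequences have multiplier $\chi$, and $\gamma_k=z^kc_k$. For $k\in\Z$, define
\[
I_k=(X+q-k)u_{k+1}+(Y+k+2)u_k+(1-z^{-1})\sigma_{k+1}.
\]
We have $S_{k\pm M}=z^{\pm1}S_{k\pm1}$ and $\sigma_{k+1}-\sigma_k=(1-z^{-1})\sigma_{k+1}+qu_k$. It follows that $z^k$ times the first line of \eqref{eq:rows} equals $I_k-I_{k-1}$. The rows therefore take the form
\begin{gather}
I_0=I_1=\dots=I_{p-1}=:I,\label{eq:R1}\\
I_0-I_{-1}+\eps z^{-1}X\gamma_2=0,\label{eq:R2}\\
I_p-I_{p-1}+Y\gamma_{p-1}=0.\label{eq:R3}
\end{gather}
Directly from the definition we also get
\begin{gather}
I_{k+p}=\chi\,(I_k-p\,d_k),\label{eq:id1}\\
I_k-zI_{k-1}=(X+q-k)\gamma_{k+1}+(Y+k+1)\gamma_k+p(z-1)u_k.\label{eq:id2}
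\end{gather}
When $\eps=1$, these relations give three expressions for one quantity:
\begin{equation}\label{eq:K}
\begin{aligned}
(1-z/\chi)I&=(X+q)\gamma_1+(Y+q)\gamma_0+2p(z-1)u_0\\
&=(Y+2)\gamma_1+p\,(d_1+zd_{-1})\\
&=(X+2)\gamma_0+p\,(d_0+zd_{-2}).
\end{aligned}
\end{equation}
Indeed, \eqref{eq:id1} gives $I_{-1}=I/\chi+p\,d_{-1}$, and the first line follows from \eqref{eq:id2} with $k=0$. By \eqref{eq:id1}, the equations \eqref{eq:R2} and \eqref{eq:R3} can be written as
\[
z(1-1/\chi)I=pz\,d_{-1}-X\gamma_2,\qquad (1-1/\chi)I=p\,d_0-Y\gamma_{-1}.
\]
Adding \eqref{eq:id2} with $k=1$ to the former gives the second line. Adding $1/\chi$ times \eqref{eq:id2} with $k=p-1$ to the latter gives the third.

Let $T_m$ denote the set of $t\in(\frac12,1)$ for which the point \eqref{eq:arcs} is an obstruction for $B_2$.

\begin{prop}\label{prop:finite}
If $p\equiv1\pmod 3$, then $T_m$ is finite for every $m\in\N$.
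\end{prop}

\begin{proof}
The triples $(x,t,\zeta)$ with $0\le x\le\frac12<t<1$ and $|\zeta|=1$ for which \eqref{eq:rows} has a nonzero solution form a semialgebraic set. Its projection to the $t$-axis is $T_m$. Suppose that $T_m$ is infinite. Then the set contains an analytic algebraic arc $t\mapsto(x(t),t,\zeta(t))$ along which $\eps$ is constant. By complex conjugation, \eqref{eq:rows} is also solvable along this arc with multiplier $1/\zeta$. We pass to the associated compact Riemann surface and apply Lemma~\ref{lem:poles} to both $\zeta$ and $1/\zeta$. It shows that $\zeta$ has no pole. Hence $\zeta$ is constant, and $\zeta\ne1$ by Lemma~\ref{lem:one}. In particular, $z$ and $\chi$ are constants and are not both equal to $1$. Moreover, $\sigma$ is obtained from $u$ by a constant linear map.

Fix a pole of $t$, and let $P,Q$ be as in \eqref{eq:PQ}. Normalize the solution so that the $u_k$ are holomorphic and not all zero at this point. Values at the point are marked with a hat. The limits $J_k=P\hat u_{k+1}-Q\hat u_k$ of $I_k/\omega$ have multiplier $\chi$. By \eqref{eq:R1}--\eqref{eq:R3},
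\begin{equation}\label{eq:J}
J_0=\dots=J_{p-1}=:J,\qquad (1-1/\chi)J=-\eps z^{-1}P\hat\gamma_2=Q\hat\gamma_{-1}.
\end{equation}
We claim that $J\neq0$. Otherwise $P\hat u_{k+1}=Q\hat u_k$ for all $k$, so that $PQ\ne0$ and $\hat u$ is a geometric sequence. Since $\hat\gamma_{-1}=0$, its ratio is $z$. This gives $\chi=z^p$, that is, $\zeta=1$, and the claim follows. We distinguish three cases.

\emph{Case 1: $\eps=0$.} By \eqref{eq:J} we have $\chi=1$, and thus $z\ne1$. If $u$ does not depend on $k$, then neither does $I_k$. Therefore $u'_k=u_k-u_0$ also satisfies \eqref{eq:R1} and \eqref{eq:R2}, and \eqref{eq:id1} with $k=-1$ gives $u'_{-1}=u'_0=0$. Suppose that $u'\ne0$, and normalize it as we did $u$. Then $P\hat u'_{k+1}-Q\hat u'_k$ is independent of $k$ and vanishes for $k=-1$. As $\hat u'$ is periodic and $\hat u'_0=0$, this forces $\hat u'=0$, which is impossible. So $u_k=u_0$ for all $k$, and \eqref{eq:R3} becomes $Y(1-z)u_0=0$. But $Y>0$ on the original arc.

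\emph{Case 2: $\eps=1$ and $\chi=z$.} Here $z\neq1$, so \eqref{eq:J} gives $PQ\ne0$. Put $\rho=Q/P$. The three expressions in \eqref{eq:K} vanish identically, and the last two show that $\hat\gamma_0=\hat\gamma_1=0$. Since $J\ne0$, we have $\hat u_0\ne0$ and
\[
\hat d_{p-1}=z\hat d_{-1}=\hat d_0=(z-1)\hat u_0\ne0 .
\]
By \eqref{eq:J}, $\hat d_k=\rho\hat d_{k-1}$ whenever $p\nmid k$. Hence $\rho^{p-1}=1$. Since $Y/X\to-\rho$, the last two lines of \eqref{eq:K} also give
\[
(X+q)\gamma_1\to p(1+\rho^{-1})\hat d_0,\qquad (Y+q)\gamma_0\to p(1+\rho)\hat d_0 .
\]
The first line of \eqref{eq:K} now yields $\rho+4+\rho^{-1}=0$. This is impossible for $|\rho|=1$.

\emph{Case 3: $\eps=1$ and $\chi\neq z$.} Dividing \eqref{eq:K} by $\omega$, we find that
\[
0\ne(1-z/\chi)J=P\hat\gamma_1-Q\hat\gamma_0=-Q\hat\gamma_1=P\hat\gamma_0 .
\]
Thus $PQ\neq0$, and $\rho=Q/P$ satisfies $1+\rho+\rho^2=0$ and $\hat\gamma_1/\hat\gamma_0=-1/\rho$. The recursion $\hat u_{k+1}=\rho\hat u_k+J/P$, valid for $0\le k\le p-1$, has period $3$. As $p\equiv1\pmod3$, we obtain $\hat u_0=\hat u_{p-1}=\chi\hat u_{-1}$ and $\hat u_1=\hat u_p=\chi\hat u_0$. Hence $\hat\gamma_1=\chi\hat\gamma_0$, that is, $\chi=-1/\rho$. The same argument, at the same point, applies to the solution with multiplier $1/\zeta$, and it gives $1/\chi=-1/\rho$. So $\rho^2=1$, a contradiction.
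\end{proof}

\subsection{A curve of twisted solutions}

We now take $x=0$, so that $\eps=0$, and we drop the relation $z=\zeta^m$. For a piecewise linear function $S$ with knots in $q\Z$, whose sequence of values $S_k$ has multiplier $\zeta$, consider the equation
\begin{equation}\label{eq:twist}
zS(y+q+t)-2S(y)+z^{-1}S(y-q-t)=0,\qquad y\in p\Z .
\end{equation}
This is \eqref{eq:rows} with $S_{k\pm M}$ replaced by $z^{\pm1}S_{k\pm1}$, and likewise for $v$ and $c$. With $U_k=zS_{k+1}-S_k$, it is equivalent to
\begin{gather}
(p-k+t)U_{k+1}+(k+1-t)U_k=z^{-1}\bigl[(p-k-t)U_k+(k+1+t)U_{k-1}\bigr],\label{eq:U}\\
z\bigl[(q-t)S_1+tS_2\bigr]+z^{-1}\bigl[(q-t)S_{-1}+tS_{-2}\bigr]=2qS_0,\label{eq:C}
\end{gather}
where $0\le k\le p-1$. Let $\mathcal R$ be the set of $(t,\zeta,z)$ with $\frac12<t<1$ and $|\zeta|=|z|=1$ for which there is a solution $S\ne0$. If $(t,\zeta,\zeta^m)\in\mathcal R$ and $\zeta\ne1$, then $S$ is not affine, and so $t\in T_m$.

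Put $\zeta_0=(-1)^{p+1}$. For $(\zeta,z)=(\zeta_0,-1)$, equation \eqref{eq:twist} is real and splits into an even and an odd part. The odd part is a square system of size $\lfloor p/2\rfloor$, whose matrix we denote by $L(t)$. The even part has $\nu=\lceil p/2\rceil$ unknowns and $\nu+1$ equations.

\begin{lem}\label{lem:sym}
Let $p\ge4$ and $(\zeta,z)=(\zeta_0,-1)$.
\begin{enumerate}[(i)]
\item The polynomial $\det L(t)$ has a simple zero $t_*\in(\frac12,1)$.
\item For $\frac12<t<1$, equation \eqref{eq:twist} has no nonzero even solution.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s_k=(-1)^kS_k$ and $E_k=s_{k+1}-s_k$, so that $s_{k+p}=-s_k$. Equation \eqref{eq:U} becomes
\[
R_k:=(p-k+t)E_{k+1}-(q-2t)E_k+(k+1+t)E_{k-1}=0,\qquad 0\le k\le p-1 .
\]

(i): Let $S$ be odd. Then \eqref{eq:C} holds automatically and $R_{p-1-k}=-R_k$, so the system is equivalent to $R_k=R_{k-1}$ for $1\le k\le p-1$. The differences $D_k=E_k-E_{k-1}$ determine $s$, and $(D_0,\dots,D_p)$ can be any vector with $D_0=D_p=0$ and $D_{p-k}=D_k$. In these variables the system reads
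\begin{equation}\label{eq:perron}
(A(t)D)_k:=(p-k+t)D_{k+1}+(k+t)D_{k-1}=(p+2-2t)D_k,\qquad1\le k\le p-1 .
\end{equation}
The matrix $A(t)$ is nonnegative and irreducible, and it commutes with the reflection $k\mapsto p-k$. Its Perron eigenvalue $\lambda(t)$ is therefore simple and has a symmetric eigenvector, and $\lambda'(t)\ge0$. The row sums of $A(\frac12)$ are at most $p+1$, with strict inequality in the first row, so $\lambda(\frac12)<p+1$. For $D_k=k(p-k)$ we compute
\[
(A(1)D)_k-pD_k=p^2-p-2-2D_k\ge\tfrac12p^2-p-2>0,
\]
so $\lambda(1)>p$. Thus $\lambda(t)-(p+2-2t)$ has a simple zero $t_*\in(\frac12,1)$. Our changes of variables do not depend on $t$, and (i) follows.

(ii): Let $S$ be even, so that $E_{-1}=E_p=-E_0$ and $E_{p-1}=E_0$. If $E_0=0$, the recursion gives $E=0$ and thus $s=0$. So let $E_0=1$. From $R_0=0$ we get $E_1=(p+2-t)/(p+t)<2$. Furthermore,
\[
0=\sum_{k=0}^{p-1}R_k=-2(2+4t)s_0-2(q+1+2t),
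\]
which gives $s_1=s_0+1=(2t-p)/(2+4t)<0$. Now \eqref{eq:C} says that $q=t(2s_1+E_1)$, and the right hand side is less than $2$.
\end{proof}

\begin{prop}\label{prop:curve}
For every $p\ge4$, the set $\mathcal R$ contains an analytic arc on which neither $t$ nor $\zeta$ is constant, and on which $t$ and $z$ are algebraic over $\Q(\zeta)$.
\end{prop}

\begin{proof}
We first show that $(t_*,\zeta_0,-1)$ is not isolated in $\mathcal R$. Let $\zeta=\zeta_0\e^{i\varphi}$ and $z=-\e^{i\psi}$. We look for solutions of the form
\[
S_k=\e^{i\varphi k/p}\,(S^+_k+iS^-_k),
\]
where $S^+$ is real and even, $S^-$ is real and odd, and both have multiplier $\zeta_0$. Let $F_j$ be $\e^{-i\varphi j/q}$ times the left hand side of \eqref{eq:twist} at $y=pj$. Then $F_{j+q}=\zeta_0F_j$ and $F_{-j}=\overline{F_j}$. So $\im F$ has $\lfloor p/2\rfloor$ independent entries, and $\re F$ has $\nu+1$. Put $\xi=(S^+,\varphi,\psi)\in\R^{\nu+2}$. Replacing $\xi$ by $-\xi$ turns $F$ into $-\overline F$. Hence $\im F$ is even in $\xi$, and $\re F$ is odd.

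At $\xi=0$ we have $\im F=L(t)S^-$. Take a null vector of $L(t_*)$ and keep one of its nonzero coordinates fixed. By Lemma~\ref{lem:sym}(i) and the implicit function theorem, the equation $\im F=0$ determines $t$ and the other coordinates of $S^-$ as even continuous functions of $\xi$ near $0$. After this substitution, $\re F$ is an odd continuous map from a ball in $\R^{\nu+2}$ to $\R^{\nu+1}$. By the Borsuk--Ulam theorem it has a zero on every small sphere around $0$. At such a zero $(\varphi,\psi)\ne(0,0)$, since otherwise $S^+$ would contradict Lemma~\ref{lem:sym}(ii).

The set $\mathcal R$ is semialgebraic over $\Q$. By the curve selection lemma over the real algebraic numbers, it contains a nonconstant arc that starts at $(t_*,\zeta_0,-1)$, is analytic away from this point, and has coordinates that are algebraic over $\Q(\tau)$, where $\tau$ is the parameter. It remains to show that neither $t$ nor $\zeta$ is constant. We pass to the associated compact Riemann surface and take a nonzero meromorphic solution $S$.

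\emph{Suppose that $t\equiv t_*$.} The function $\chi=\zeta z^p$ equals $-1$ at the start of the arc. So $\chi\not\equiv1$, and therefore $U\ne0$. If $z$ were constant, then $\zeta$ would be an eigenvalue of the constant transfer matrix of \eqref{eq:U} over one period, and the arc would be constant. Hence $z$ has a pole, at which there are two possibilities.

The first is that $\ord U_k<\ord(z^{-1}U_{k-1})$ for some $k$. By \eqref{eq:U}, the ratio $U_{k+1}/U_k$ then has a finite nonzero limit. The inequality thus passes to $k+1$, and by periodicity it holds for all $k$. It follows that $\zeta$ has a finite nonzero limit, and then that $zS_{k+1}/U_k\to1$. Now \eqref{eq:C} gives $U_1/U_0\to-(q-t)/t$, whereas \eqref{eq:U} gives $U_1/U_0\to-(1-t)/(p+t)$. These values are different.

The second is that the orders of $V_k=z^kU_k$ are nondecreasing in $k$. Then \eqref{eq:U} gives
\[
V_k/V_{k-1}\to\frac{k+1+t}{k+1-t}>1,\qquad 0\le k\le p-1,
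\]
so $\chi$ tends to a number greater than $1$. The sequence $\sigma_k=z^kS_k$ satisfies $(\chi-1)\sigma_k=V_k+\dots+V_{k+p-1}$, and by positivity all $\sigma_k$ have the same finite order. But \eqref{eq:C} reads
\[
(q-t)(\sigma_1+\sigma_{-1})+tz^{-1}\sigma_2+tz\sigma_{-2}=2q\sigma_0,
\]
and nothing can cancel the term $tz\sigma_{-2}$. Hence $t$ is not constant.

\emph{Suppose that $\zeta\equiv\zeta_0$.} If $z\equiv-1$, then Lemma~\ref{lem:sym} gives $\det L(t)=0$, and $t$ is constant. So $z$ again has a pole. Normalize $S$ so that the functions $S_k$ and $tv_k$ are holomorphic and not all zero there. Division of \eqref{eq:twist} by $z$ shows that
\begin{equation}\label{eq:lim}
S_{k+1}+(p-k+t)v_{k+1}\to0,\qquad0\le k\le p .
\end{equation}
If $t$ has a pole, then $v_k\to0$, all $S_k$ tend to the same value $s$, and $tv_k\to-s$. For $\zeta_0=-1$ we have $S_p=-S_0$, and for $\zeta_0=1$ we have $v_1+\dots+v_p=0$. In both cases $s=0$, contrary to the normalization. If $t$ is finite, we evaluate \eqref{eq:lim} at the point. The equations for $k=0$ and $k=p$ give $S_1=S_2=0$, and the others read $(k+1-t)S_{k+1}+(p-k+t)S_{k+2}=0$. We solve them forwards from $S_2=0$ if $\re t\ge0$, and backwards from $S_{p+1}=0$ if $\re t<0$. This gives $S=0$ at the point, again a contradiction.
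\end{proof}

\subsection{A family of isolated counterexamples}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $p\in\{4,7,10,\dots\}$ and $q=p+1$. For $m\in\N$, let $T_m$ be the set of $t\in(\frac12,1)$ such that $\cG(B_2,a,b)$ is \emph{not} a frame for
\[
ab=\frac pq,\qquad b=pm+1+\frac tq .
\]
\begin{enumerate}[(i)]
\item Each $T_m$ is a finite set of algebraic numbers, and the corresponding points $(a,b)$ are isolated points of $\R_+^2\setminus\cF(B_2)$.
\item There are an interval $\Lambda\subset(\frac12,1)$ of positive length and a constant $C>0$ such that, for all large $m$, every subinterval of $\Lambda$ of length $C/m$ meets $T_m$.
\item There is a constant $\eta>0$ such that, for every $d\in\N$ and all sufficiently large $m$, at least $\eta m$ elements of $T_m$ have degree greater than $d$ over $\Q$.
\end{enumerate}
\end{thm}

\begin{proof}
(i): By Proposition~\ref{prop:finite} the set $T_m$ is finite. It is semialgebraic over $\Q$, so its elements are algebraic. It remains to exclude that one of the points is a limit of obstructions off the hyperbola. If it were, Proposition~\ref{prop:near} would give a nonzero solution of \eqref{eq:rows} with $\eps=1$ and some multiplier, for every $x\in(1-t,\frac12)$. The algebraic set of all $(x,\zeta)\in\C\times(\C\setminus\{0\})$ that admit such a solution would then contain a curve on which $x$ is not constant.

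Consider a pole of $x$ on the Riemann surface of this curve. Since $t$ is fixed, $P=Q=1$, and $\zeta$ is finite and nonzero there by Lemma~\ref{lem:poles}. Normalize $c$, divide \eqref{eq:rows} by $x$, and evaluate. We obtain a nonzero sequence $c$ with a multiplier $\zeta$ such that
\[
v_{k+M}-2v_k+v_{k-M}+\delta_{k,0}\,c_{M+1}-\delta_{k,p}\,c_{p-M}=0,\qquad 0\le k\le p .
\]
In terms of $\gamma_k=\zeta^{mk}c_k$, the differences of consecutive equations are
\[
\gamma_0=2\gamma_1,\qquad \gamma_{k+1}-2\gamma_k+\gamma_{k-1}=0\quad(2\le k\le p-1),\qquad \gamma_{p+1}=2\gamma_p .
\]
The last of these is equivalent to $\gamma_1=2\gamma_0$. Hence $\gamma_0=\gamma_1=\gamma_p=0$, and then $\gamma=0$, a contradiction.

(ii): Choose a compact piece of the arc in Proposition~\ref{prop:curve} that is parametrized by $t\in\Lambda$, and on which $\zeta=\e^{i\varphi(t)}\neq1$ and $z=\e^{i\psi(t)}$, where $\varphi,\psi$ are analytic and $\varphi'\ne0$. For large $m$ we have $|m\varphi'-\psi'|\ge\frac m2\min|\varphi'|$. With $C=4\pi/\min|\varphi'|$, every subinterval of $\Lambda$ of length $C/m$ thus contains a point where $z=\zeta^m$. Such a point belongs to $T_m$.

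(iii): Let $h$ be the absolute logarithmic height on $\overline\Q$. We use three standard facts \cite[Chapter~1]{BG}. First, $h(\zeta^m)=mh(\zeta)$. Second, if $\Phi\in\Q[\zeta,w]$ is irreducible and has positive degree in $w$, then $h(w)\le C_\Phi(h(\zeta)+1)$ at all algebraic zeros of $\Phi$. Third, by Northcott's theorem there are only finitely many algebraic numbers of bounded height and bounded degree.

On our arc we have $\Phi_1(\zeta,z)=0$ and $\Phi_2(\zeta,t)=0$ for two such polynomials. If $m>\deg\Phi_1$, then $\Phi_1(\zeta,\zeta^m)$ is a nonzero polynomial in $\zeta$. So $\zeta$ is algebraic at the points found in (ii), and there
\[
mh(\zeta)=h(z)\le C_{\Phi_1}(h(\zeta)+1).
\]
For large $m$ this gives $h(\zeta)\le1$, and therefore $h(t)\le2C_{\Phi_2}$. The number of these $t$ with degree at most $d$ is thus bounded independently of $m$. Their total number grows at least linearly by (ii).
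\end{proof}

\begin{cor}\label{cor:wild}
There is no $d\in\N$ such that, on every compact arc of the hyperbola $ab=\frac45$, the set $\cF(B_2)$ is given by a finite Boolean combination of inequalities $\Phi(a,b)>0$ with $\Phi\in\Q[a,b]$ of degree at most $d$.
\end{cor}

\begin{proof}
Suppose there is such a $d$, and take an arc with an isolated obstruction in its interior. Some polynomial $b^d\Phi(\frac4{5b},b)$ that is not identically zero must vanish at this obstruction. So $b$ has degree at most $2d$, contrary to Theorem~\ref{thm:main}(iii).
\end{proof}

The polynomials in Corollary~\ref{cor:wild} may depend on the arc in an arbitrary way. The corollary therefore also rules out descriptions that add case distinctions according to integer parts such as $\lfloor b\rfloor$, $\lfloor qb\rfloor$ and $\lfloor1/a\rfloor$ and their divisibility properties. For $B_1$ on any rational hyperbola, and for $B_2$ on $ab=1/q$ with $b\ge\frac32$, degree $d=1$ suffices.

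\begin{rem}
For $p=4$, the system \eqref{eq:perron} reduces to $t^2-17t+12=0$, so $t_*=(17-\sqrt{241})/2$. Since $\zeta_0=-1$, this number lies in $T_m$ for every odd $m$. The case $m=1$ is the point given in the introduction. A solution of \eqref{eq:ZZ} is $x=0$ and
\[
(c_0,c_1,c_2,c_3)=(0,\;t_*-13,\;18-t_*,\;t_*-13),\qquad c_{k+4}=-c_k .
\]
\end{rem}

\begin{rem}
The assumption $p\equiv1\pmod3$ is used only in Case~3 of Proposition~\ref{prop:finite}. Parts (ii) and (iii) of Theorem~\ref{thm:main} hold for every $p\ge4$.
\end{rem}

\subsection{Counterexamples of higher order}\label{sec:higher}

The starting point above was a sign change of the determinant of a square block in the Zibulski--Zeevi matrix. Such a sign change occurs for every order.

\begin{thm}\label{thm:alln}
For every $n\ge2$ there is a number $b_n\in(\frac73,\frac83)$ such that $\cG(B_n,a,b)$ is not a frame whenever $ab=\frac45$ and $b\equiv\pm b_n\pmod8$.
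\end{thm}

\begin{proof}
We apply Theorem~\ref{thm:ZZ} with $x=2$ and $c_k=\xi_1\cos(\pi k/4)+\xi_3\cos(3\pi k/4)$. The function $f(y)$ on the left of \eqref{eq:ZZ} is even, and $f(y+20)=-f(y)$. Thus $f(10)=0$, and it suffices to achieve $f(2)=f(6)=0$. By Poisson summation, $f(y)$ is a nonzero constant times
\[
\sum_{l\in\{1,3\}}\xi_l\sum_{\substack{j>0\\ j\equiv\pm l\ (8)}}w_j\cos\frac{\pi jy}{20},\qquad w_j=\Bigl(\frac{\sin(\pi bj/8)}{j}\Bigr)^n .
\]
The vector $e_j=(\cos\frac{\pi j}{10},\cos\frac{3\pi j}{10})$ equals $e_1,e_3,0,-e_3,-e_1$ for $\pm j\equiv1,3,5,7,9\pmod{20}$, respectively. Let $W_r$ be the sum of the $w_j$ with $j>0$ and $j\equiv\pm r\pmod{40}$. Collecting the coefficients of $e_1$ and $e_3$, we see that there is a solution $(\xi_1,\xi_3)\neq0$ whenever
\[
\Delta(b)=(W_1-W_9)(W_3-W_{13})-(W_7-W_{17})(W_{11}-W_{19})
\]
vanishes. The function $\Delta$ is continuous, even and $8$-periodic. We show that $\Delta(\frac73)>0>\Delta(\frac83)$.

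Let $\Sigma(r_1,\dots,r_4)$ be the sum of $(r_l+40i)^{-2}$ over $1\le l\le4$ and $i\ge0$. From $\sum_{i\ge1}(r+40i)^{-2}\le\frac1{40(r+20)}$ we get
\[
\Sigma(7,17,23,33)<\frac{1.5}{7^2},\qquad \Sigma(11,19,21,29)<\frac{2.1}{11^2},\qquad \Sigma(37,43,53,67)<0.0034 .
\]
The sum of $j^{-2}$ over all odd $j\ge9$ is less than $\frac1{16}$. We combine these bounds with the inequality $|w_j|\le r^{-n}(r/j)^2$, which holds for $0<r\le j$. First of all, for every $b$,
\[
|(W_7-W_{17})(W_{11}-W_{19})|<3.2\cdot77^{-n}<0.1\cdot13^{-n}.
\]

For $b=\frac73$ we have $w_1>(\frac34)^n$ and $w_3>8^{-n}$. Hence $W_1-W_9>\frac89(\frac34)^n$ and
\[
W_3-W_{13}>8^{-n}\bigl(1-64\,(13^{-2}+27^{-2}+0.0034)\bigr)>0.3\cdot8^{-n}.
\]
The product exceeds $0.26\cdot11^{-n}$, so $\Delta(\frac73)>0$.

For $b=\frac83$, the numbers $|\sin(\pi j/3)|$ are $0$ or $\sqrt3/2$, and we divide all $w_j$ by $(\sqrt3/2)^n$. We then still have $|w_j|\le j^{-n}$, while $w_1=1$, $w_3=w_{27}=0$ and $w_{13}=13^{-n}$. Hence $W_1-W_9>0.9$ and
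\[
W_3-W_{13}<-13^{-n}(1-169\cdot0.0034)<-0.4\cdot13^{-n}.
\]
It follows that $\Delta(\frac83)<0$.
\end{proof}

For $n=2$ one can take $b_2=(17+\sqrt{73})/10$. None of the points in Theorem~\ref{thm:alln} lies on a slit mentioned in the introduction. Indeed, the slits around integer $b$ from \cite{LN} stay within distance $\frac1{10}$ of the integers, and the other families \cite{LN,Gr2,GS,Le} do not meet the hyperbola $ab=\frac45$.

Our proof of isolation depends on the first integral $I_k$, for which we have no substitute when $n\ge3$. We nevertheless expect the hat function to be typical.

\begin{conj}
For every $n\ge3$, the set $\R^2_+\setminus\cF(B_n)$ has isolated points on the hyperbola $ab=\frac45$, and the degrees of their coordinates over $\Q$ are unbounded.
\end{conj}

\end{document}
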